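\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{Partitioning two-coloured complete multipartite graphs into two monochromatic paths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Schaudt and Stein proved that a red and a blue path suffice to partition any two-edge-coloured complete $k$-partite graph with $k\ge 3$, provided that no class holds more than half of the vertices. We give a short proof of this theorem which uses no other result.

Starting from a triangle, we grow a cycle with at most two colour changes, by one or two vertices at a time. The final cycle misses at most one vertex, and the two paths can be read off from it.

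\noindent \textbf{keywords:} monochromatic path partition, complete multipartite graph, bicoloured cycle
\end{abstract}

\section{Introduction}
\subsection{State of the art}

However the edges of a complete graph are coloured red and blue, its vertices can be split between a red path and a blue path. This goes back to Gerencs\'er and Gy\'arf\'as~\cite{GG67}, and the reason is that a path with at most one colour change can always take in a new vertex at the place of the change. Cycles with at most two colour changes were studied in the same spirit by Raynaud~\cite{Ray73} and by Gy\'arf\'as~\cite{Gya83}. For the many later developments, see the survey~\cite{Gya16}.

In a balanced complete bipartite graph, two paths do not always suffice. A colouring of such a graph is \emph{split} if each colour forms two disjoint complete bipartite graphs, which between them cover all vertices. For all other colourings, Gy\'arf\'as and Lehel~\cite{Gya83,GL73} found a red and a blue path that are disjoint and miss at most one vertex, and Pokrovskiy~\cite{Pok14} showed that no vertex needs to be missed. A shorter proof of his theorem is due to Stein~\cite{Ste23}.

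Schaudt and Stein~\cite{SS19} discovered that the exception disappears once there is a third partition class. Following them, we take all classes to be non-empty, and say that a complete multipartite graph on $n$ vertices is \emph{fair} if each of its classes has size at most $n/2$.

\begin{theorem}[Schaudt and Stein~\cite{SS19}]\label{thm:main}
For $k\ge 3$, every red/blue colouring of the edges of a fair complete $k$-partite graph admits a partition of the vertices into a red path and a blue path.
\end{theorem}

Their proof, the only one we are aware of, reduces to $k=3$ and then distinguishes three cases according to the class sizes. Two cases rest on Pokrovskiy's theorem. The third is an induction whose step is a long case analysis, spread over eight claims.

\subsection{Our Contribution}

We prove Theorem~\ref{thm:main} from scratch, by one argument for all $k\ge 3$ and all class sizes. Neither the bipartite theorem nor split colourings play any part in it.

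Call a cycle \emph{bicoloured} if its red edges are consecutive on it. Monochromatic cycles are included. Any other bicoloured cycle consists of a \emph{red arc} and a \emph{blue arc}, and the two common ends of these arcs are its \emph{turning points}. We obtain Theorem~\ref{thm:main} from the following stronger statement.

\begin{theorem}\label{thm:cycle}
Let $k\ge 3$, and colour the edges of a fair complete $k$-partite graph $G$ red and blue. Then $G$ has a bicoloured Hamilton cycle, or for some vertex $v$, the graph $G-v$ has a bicoloured Hamilton cycle with a turning point adjacent to~$v$.
\end{theorem}

This also yields Corollary~1.5 of~\cite{SS19}. As usual, a single edge counts as a cycle in its statement, and the path may be empty.

\begin{corollary}[Schaudt and Stein~\cite{SS19}]\label{cor:pathcycle}
In the setting of Theorem~\ref{thm:main}, there are a path in one colour and a cycle in the other which are disjoint and together miss at most one vertex.
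\end{corollary}

All three statements are derived in Section~\ref{sec:main} from an extension lemma, Lemma~\ref{lem:extend}, whose proof is in Section~\ref{sec:extend}.

\medskip

Several ingredients come from earlier work. Inserting vertices at a colour change is the idea of~\cite{GG67}. Stein~\cite{Ste23} extends bicoloured cycles at their turning points in bipartite graphs. From her paper we take the terminology (there, monochromatic cycles are excluded), the move of reversing the interior of an arc, and the argument for Corollary~\ref{cor:pathcycle}. Schaudt and Stein~\cite{SS19} already add two adjacent vertices in one step, and use fairness to find an edge that avoids a given class.

What we add is an induction that is allowed to skip a step. Along a suitable chain of fair graphs, we do not ask that every member have a bicoloured Hamilton cycle, which would be false (see Section~\ref{sec:conclusion}). We only show that no two consecutive members fail. The chain is provided by the next lemma.

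\begin{lemma}\label{lem:order}
The vertices of a fair complete multipartite graph $G$ with at least three classes can be labelled $v_1,\ldots,v_n$ so that $v_iv_{i+1}$ is an edge for $4\le i<n$, and so that $G_i:=G[\{v_1,\ldots,v_i\}]$ is fair and has at least three classes for $3\le i\le n$.
\end{lemma}

\begin{proof}
We choose $v_n,v_{n-1},\ldots,v_4$ in turn, starting from $G_n=G$. Suppose $i\ge 4$, and $G_i$ is fair with at least three classes. Call a class of $G_i$ \emph{eligible} if its vertices are adjacent to $v_{i+1}$; for $i=n$, all classes are eligible. Take $v_i$ from a largest eligible class.

If $G_i$ has a class of size $i/2$, then this is its unique largest class. It is eligible, since otherwise $i<n$ and $G_{i+1}$ is not fair. So it contains $v_i$. Hence $G_{i-1}$ is fair.

If $G_{i-1}$ had only two classes, both would have size $(i-1)/2>1$, while $v_i$ would be alone in its class of $G_i$. As one of the two is eligible, this contradicts the choice of $v_i$.
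\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

From now on, all edges are coloured red or blue. We write a bicoloured cycle $C$ with turning points $x$ and $y$ as the union of
\[
\text{the red arc }(x,r_1,\ldots,r_s,y)\quad\text{and}\quad\text{the blue arc }(x,b_1,\ldots,b_t,y),
\]
where $s,t\ge 0$. We also set $r_0=b_0=x$ and $r_{s+1}=b_{t+1}=y$. Every new cycle we build is bicoloured for the following evident reason, which we use without further mention.

\begin{observation}\label{obs:join}
Suppose a cycle runs through a red path, at most one further edge, a blue path, and again at most one further edge, in this order. (The paths may be single vertices.) Then it is bicoloured, whatever the colours of the further edges.
\end{observation}

Our extension lemma says that if one vertex cannot be added to a bicoloured cycle, then it can be added together with any new neighbour.

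\begin{lemma}\label{lem:extend}
Let $A$ be a class of a fair complete multipartite graph $H$. Suppose that $H$ has no bicoloured Hamilton cycle, but $H-v$ has one for some $v\in A$. Then the following hold.
\begin{enumerate}[(i)]
\item The graph $H-v$ has a bicoloured Hamilton cycle with a turning point outside~$A$.
\item If $H'$ arises from $H$ by adding a vertex $u$ that is adjacent to all of $A$, then $H'$ has a bicoloured Hamilton cycle.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Label the vertices as in Lemma~\ref{lem:order}. The graph $G_3$ is a triangle, and every triangle is bicoloured. Let $i\ge 3$ be the largest index such that $G_i$ has a bicoloured Hamilton cycle. If $i=n$, we are done. Otherwise, apply Lemma~\ref{lem:extend} to $H=G_{i+1}$ and the class of $v=v_{i+1}$. If $i\le n-2$, then part~(ii) with $u=v_{i+2}$ contradicts the choice of $i$. So $i=n-1$, and part~(i) gives the required cycle.
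\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the cycle $C$ from Theorem~\ref{thm:cycle}. If $C$ is spanning, delete an edge from it, choosing one at a turning point if there are any. Otherwise, we may assume by symmetry that $vx$ is a red edge, and we take the path $(v,x,r_1,\ldots,r_s,y,b_t,\ldots,b_1)$. In both cases we have a Hamilton path with at most one colour change. Deleting a suitable edge splits it into a red path and a blue path.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pathcycle}]
We argue as in~\cite[Section~4.1]{Ste23}. Among the bicoloured cycles that miss at most one vertex, let $C$ have the most red edges. We may assume that $C$ is not monochromatic. If $xy$ is an edge, it closes the arc of its own colour to a cycle, and the interior of the other arc serves as the path. Otherwise, $x$ and $y$ lie in the same class, and $(x,r_1,\ldots,r_s,y,b_1,\ldots,b_t)$ is a bicoloured cycle. By the choice of $C$, its edge $b_tx$ is blue. Take the blue cycle $(x,b_1,\ldots,b_t)$ and the red path $(r_1,\ldots,r_s,y)$.
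\end{proof}

\section{Proof of Lemma~\ref{lem:extend}}\label{sec:extend}

Call $(C,v)$ an \emph{$A$-pair} if $v\in A$ and $C$ is a bicoloured Hamilton cycle of $H-v$. A \emph{gap} of $C$ is an edge of $C$ with no end in $A$. Recall that every vertex of $A$ is adjacent to every vertex of $H-A$.

In any $A$-pair $(C,v)$, the cycle $C$ has a gap. Indeed, it has $|V(H)|-1$ edges, and by fairness only $2(|A|-1)\le |V(H)|-2$ of them meet $A$. Also, $C$ is not monochromatic, or else inserting $v$ into a gap would give a bicoloured Hamilton cycle of $H$. So the notation of Section~\ref{sec:main} applies to $C$.

Our first claim is part~(i) of the lemma.

\begin{claim}\label{clm:turn}
For every $A$-pair $(C,v)$, there is an $A$-pair $(C',v)$ such that $C'$ has a turning point outside $A$.
\end{claim}

\begin{proof}
We may assume that $x,y\in A$ and, by symmetry, that $C$ has a red gap $pq$. Then $s\ge 2$ and $t\ge 1$, the gap lies on $(r_1,\ldots,r_s)$, and $r_1,r_s,b_1\notin A$.

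If $xr_s$ is blue, then $r_s$ is a turning point of $C':=(x,r_s,\ldots,r_1,y,b_t,\ldots,b_1)$.

If $xr_s$ is red, delete $pq$ from the red cycle $(x,r_1,\ldots,r_s)$. This leaves a red path with ends $p$ and $q$. As $p$ and $q$ lie in different classes, one of them, say $p$, is adjacent to $b_1$. Let $C'$ consist of this red path, the blue path $(b_1,\ldots,b_t,y)$, and the edges $pb_1$ and $qy$. Then $p$ or $b_1$ is a turning point of $C'$.
\end{proof}

For part~(ii), assume for contradiction that $H'$, like $H$, has no bicoloured Hamilton cycle. By symmetry, the next claim remains true if we exchange the two turning points, or the two colours.

\begin{claim}\label{clm:stuck}
Let $(C,v)$ be any $A$-pair such that $x\notin A$ and $vx$ is red. Then
\begin{enumerate}[(a)]
\item $b_1\in A$ and $uv$ is blue,
\item $y\notin A$, and
\item $C$ has no red gap.
\end{enumerate}
\end{claim}

\begin{proof}
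In each part, a failure produces a bicoloured Hamilton cycle of $H$ or of $H'$.

(a) If $b_1\notin A$, replace the edge $xb_1$ of $C$ with $(x,v,b_1)$. So $b_1\in A$. Now if $uv$ is red, replace the same edge with $(x,v,u,b_1)$.

(b) Suppose $y\in A$, so that $r_s,b_t\notin A$. If $uy$ is blue, replace the edge $r_sy$ of $C$ with $(r_s,v,u,y)$. If $uy$ is red, join the red path $(v,x,r_1,\ldots,r_s,y,u)$ to the blue path $(b_1,\ldots,b_t)$ by the edges $ub_1$ and $vb_t$; when $t=0$, simply close the red path with $uv$.

(c) By~(b), we can apply~(a) at $y$ as well. If $vy$ were blue, this would make $uv$ red. So $vy$ is red, and $b_t\in A$. Thus $(v,x,r_1,\ldots,r_s,y)$ is a red cycle, and $(b_1,\ldots,b_t)$ is a non-empty blue path with both ends in $A$. If $C$ has a red gap, delete it from the red cycle. The ends of the resulting red path lie outside $A$, so we can join them to the ends of the blue path.
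\end{proof}

By Claim~\ref{clm:turn} and symmetry, there is an $A$-pair $(C,v)$ as in Claim~\ref{clm:stuck}. Then $b_1\in A$ and $y\notin A$, and $C$ has a blue gap, which must lie on $(b_2,\ldots,b_t,y)$. In particular, $t\ge 2$.

Let $C'$ arise from $C$ by putting $v$ in the place of $b_1$. Since $xv$ is red, $(C',b_1)$ is an $A$-pair. One turning point of $C'$ is $y$, and the other is $v$ or $b_2$. As $y\notin A$, Claim~\ref{clm:stuck}(b) rules out $v$. So $b_2\notin A$ is a turning point of $C'$, it sends a blue edge to the omitted vertex $b_1$, and $C'$ still has the blue gap of $C$. This contradicts Claim~\ref{clm:stuck}(c) with the colours exchanged, and Lemma~\ref{lem:extend} is proved.\qed

\section{Conclusion}\label{sec:conclusion}

The second outcome of Theorem~\ref{thm:cycle} cannot be dropped. To see this, note that a split colouring cuts each side of a complete bipartite graph into two non-empty sets, and that a red path and a blue path with a common vertex meet at most three of these four sets. Now suppose that one class of $G$ has exactly half of the vertices, and that the colouring between this class and the rest is split. Every Hamilton cycle of $G$ alternates between the class and the rest, so none is bicoloured.

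There are also examples in which all classes have fewer than half of the vertices. Take a split-coloured $K_{m,m}$, and add a vertex $z$ that is red to one side and blue to the other. Any Hamilton cycle changes colour at $z$. If it were bicoloured, deleting $z$ would leave a red and a blue path that share a vertex and cover $K_{m,m}$, which is impossible.

\begin{problem}
Which red/blue colourings of fair complete $k$-partite graphs, with $k\ge 3$, have no bicoloured Hamilton cycle?
\end{problem}

Schaudt and Stein suggest that the uncovered vertex in Corollary~\ref{cor:pathcycle} might be avoidable. Our proof shows that it is whenever a bicoloured Hamilton cycle exists (choose $C$ among the spanning ones), but it does not settle the general case. Nor have we considered their results on partitions into monochromatic cycles, whose proofs rely on the regularity method.

\end{document}
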